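\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Eom}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\herm}{\mathrm{h}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RE}{Re}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
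\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\textit{\roman*.)}}

\title{A short proof of the real Nullstellensatz\\ for nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schmitt and Sch\"otz recently proved that the real ideals of the enveloping $^*$-algebra of a nilpotent Lie algebra are exactly the intersections of kernels of irreducible integrable $^*$-representations. We give a short proof of this theorem. A maximal commutative subalgebra that is stable under the adjoint action yields, in a single step, a character of a Lie subalgebra over a formally real field. We specialize this character to the real numbers and induce it to a unitary representation. The argument needs no Weyl algebras, no induction on the dimension, no decomposition into prime ideals, and no estimates for analytic vectors. It also extends the theorem to completely solvable Lie algebras.
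\end{abstract}

\tableofcontents

\section{Introduction}

All associative algebras and their subalgebras are unital, and ideals are two-sided unless stated otherwise. Let $\A$ be a \emph{$^*$-algebra}, that is, a complex algebra with an antilinear involution that reverses products. We write $\A_\herm=\{a\in\A \mid a^*=a\}$ and $[a,b]=ab-ba$. An ideal $I$ of $\A$ is \emph{real} if $a_1^*a_1+\dots+a_k^*a_k\in I$ always implies $a_1,\dots,a_k\in I$, and $\A$ is \emph{formally real} if its zero ideal is real. A real ideal is stable under the involution, since it contains $aa^*$ along with $a$.

A \emph{$^*$-representation} of $\A$ is an algebra morphism $\pi$ into the endomorphisms of a pre-Hilbert space such that $\langle\pi(a^*)\phi\,|\,\psi\rangle=\langle\phi\,|\,\pi(a)\psi\rangle$. Kernels of $^*$-representations, and their intersections, are real by positivity of the inner product. A real Nullstellensatz asserts the converse. This converse fails for general $^*$-algebras (see the introduction of \cite{SS}), but it is known
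\begin{itemize}
\item for finitely generated commutative $^*$-algebras, by Dubois \cite{Dubois} and Risler \cite{Risler};
\item for matrix polynomials, by Cimpri\v c \cite{Cimpric};
\item for enveloping algebras of nilpotent Lie algebras, by Schmitt and Sch\"otz, who treated the $2$-step case in \cite{SS2} and the general case in \cite{SS}.
\end{itemize}
Our aim is a simpler proof of the last result, which is stated as Theorem~\ref{thm:main} below. It has the following consequence, also due to \cite{SS}.

\begin{corollary*}
Let the $^*$-algebra $\A$ be generated by a finite-dimensional nilpotent real Lie algebra of antihermitian elements. Then $\A$ is formally real if and only if it has a faithful $^*$-representation, and in that case it has a faithful integrable one.
\end{corollary*}

The proof in \cite{SS}, the only previous one we know of, first writes a real ideal as a finite intersection of real prime ideals. An induction based on Kirillov's lemma identifies the central localization of each prime quotient with a Weyl algebra over a field, and keeps track of the image of the Lie algebra. The field is then specialized, and estimates for analytic vectors show that the resulting Schr\"odinger representations are integrable. A remark in \cite{SS} points out that Dixmier's classification results could replace the last step.

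From that proof we keep the idea of working over a formally real field and then specializing a finitely generated subalgebra of it. But we specialize much less: only a Lie subalgebra and a character of it. This pair can be read off directly from a maximal commutative subalgebra that is stable under the adjoint action. Inducing the character gives a representation of the group, so integrability is automatic, and irreducible representations are then supplied by the group $C^*$-algebra. We use no result of \cite{SS,SS2} and no classification of representations or of primitive ideals. On the other hand, we do not recover the explicit Schr\"odinger models of \cite{SS}.

Several of the ideas have classical sources. Induction from characters is the basis of Kirillov's theory \cite{Kirillov}. Lemma~\ref{lem:C} imitates the standard proof that a maximal abelian normal subgroup of a nilpotent group is its own centralizer, and commutative subfields of enveloping fields of solvable Lie algebras were studied by Nghi\^em \cite{Nghiem}. Lemma~\ref{lem:ann} is a variant of the arguments by which Blattner \cite{Blattner} and Dixmier \cite[Ch.~5]{DixU} recognize induced modules. Both lemmas of Section~\ref{sec:unitary} are standard in substance. We prove all of these lemmas in full.

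Section~\ref{sec:statement} contains the theorem and the textbook facts that we use. The analytic part of the proof is Section~\ref{sec:unitary}, the algebraic part consists of Sections~\ref{sec:commutative} and~\ref{sec:character}, and the two are combined in Section~\ref{sec:proof}. Section~\ref{sec:solvable} gives the extension to completely solvable Lie algebras, which appears to be new.

\section{The real Nullstellensatz and character pairs}\label{sec:statement}

Let $\g$ be a finite-dimensional real Lie algebra and $G$ the connected, simply connected Lie group with Lie algebra $\g$. Let $\U$ be the universal enveloping algebra of $\g\oplus\I\g$, with the involution given by $x^*=-x$ for $x\in\g$. An \emph{enveloping $^*$-algebra} of $\g$ is a quotient of $\U$ by a $^*$-stable ideal. This is the setting of \cite{SS}, whose Lie $^*$-algebras are the complexifications $\g\oplus\I\g$.

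Unitary representations are assumed to be strongly continuous. A unitary representation $\tau$ of $G$ gives a $^*$-representation $\D\tau$ of $\U$ on its space $\Dom_\tau$ of smooth vectors. A $^*$-representation of an enveloping $^*$-algebra is \emph{integrable} if its pullback to $\U$ is of the form $\D\tau$, and it is then \emph{irreducible} if $\tau$ is. As recalled in \cite[Sec.~2]{SS}, these notions agree with the descriptions by analytic vectors and bounded commutants used there; see \cite[Thm.~10.5.8 and Cor.~10.2.18]{Schm}.

\begin{theorem}[{Schmitt--Sch\"otz \cite[Thm.~7]{SS}}]\label{thm:main}
Let $\g$ be nilpotent and let $I$ be an ideal of an enveloping $^*$-algebra $\A$ of $\g$. Then the following are equivalent:
\begin{enumerate}
\item $I$ is real.
\item $I$ is the intersection of the kernels of a set of irreducible integrable $^*$-representations of $\A$, where the empty intersection is $\A$.
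\end{enumerate}
\end{theorem}

We assume that $\g$ is nilpotent until the end of Section~\ref{sec:proof}. Besides the Poincar\'e--Birkhoff--Witt theorem, we use these facts:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:noeth} $\U$ is right Noetherian \cite[Sec.~2.3]{DixU}.
\item\label{F:AL} (Artin--Lang.) Let $K\supseteq\RR$ be a formally real field, i.e., one in which $-1$ is not a sum of squares. Every finitely generated $\RR$-subalgebra $B$ of $K$ admits an $\RR$-algebra morphism $B\to\RR$. This is \cite[Thm.~4.1.2]{BCR}, applied to a real closure of $K$.
\item\label{F:group} Every connected Lie subgroup $H$ of $G$ is closed and simply connected, and $H\backslash G$ has a $G$-invariant measure \cite[Sec.~1.2]{CG}.
\item\label{F:Cstar} Each nonzero element of a $C^*$-algebra is nonzero in some irreducible representation. The irreducible representations of $C^*(G)$ are the integrated forms of the irreducible unitary representations of $G$ \cite[Secs.~2.7, 13.9]{DixC}.
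\end{enumerate}

For a formally real field $K\supseteq\RR$, put $\g_K=K\otimes_\RR\g$ and $\U_K=K\otimes_\RR\U$. Then $K(\I)=K\otimes_\RR\CC$ is a field, and $\U_K$ is the universal enveloping algebra of $K(\I)\otimes_\RR\g$ over $K(\I)$. We write $\RE\colon K(\I)\to K$ for the real part.

\begin{definition}\label{def:pair}
A \emph{character pair over $K$} consists of a Lie subalgebra $\h$ of $\g_K$ and a $K$-linear map $\lambda\colon\h\to K(\I)$ that vanishes on $[\h,\h]$ and satisfies
\begin{equation}\label{eq:trace}
2\RE\lambda(h)=-\tr\bigl(\ad_h \text{ on }\g_K/\h\bigr)\qquad\text{for all }h\in\h.
\end{equation}
Its associated right ideal of $\U_K$ is $R(\h,\lambda)=\sum_{h\in\h}\bigl(h-\lambda(h)\bigr)\,\U_K$.
\end{definition}

As $\g$ is nilpotent, \eqref{eq:trace} just says that $\lambda$ is purely imaginary. We keep the trace because the proof produces it in this form, and because it matters in Section~\ref{sec:solvable}.

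The plan is as follows. Given a real ideal $I$ of $\U$ and a strictly larger $^*$-stable ideal $J$, we find a character pair with $I\subseteq R(\h,\lambda)$ and $1\in J+R(\h,\lambda)$, first over some field $K$ and then over $\RR$. The induced representation annihilates $I$ but not $J$, and so does some irreducible representation.

\section{Kernels of unitary representations}\label{sec:unitary}

If $\D\tau(u)$ vanishes on a norm-dense subspace of $\Dom_\tau$, then $\D\tau(u)=0$. Indeed, the range of $\D\tau(u^*)$ is orthogonal to that subspace, so $\D\tau(u^*)=0$, and we can take adjoints. Both lemmas of this section use this observation.

\begin{lemma}\label{lem:induced}
Let $(\h,\lambda)$ be a character pair over $\RR$ and $I$ an ideal of $\U$ with $I\subseteq R(\h,\lambda)$. Then $G$ has a unitary representation $\sigma$ with $I\subseteq\ker\D\sigma$ and $1\notin\ker\D\sigma+R(\h,\lambda)$.
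\end{lemma}

\begin{proof}
Let $H$ be the connected subgroup with Lie algebra $\h$. By \ref{F:group}, $\lambda$ is the differential of a unitary character $\chi$ of $H$. Let $\Eom$ be the space of smooth functions $F\colon G\to\CC$ with compact support modulo $H$ such that $F(\eta g)=\chi(\eta)F(g)$ for $\eta\in H$ and $g\in G$. Give it the norm $\|F\|^2=\int_{H\backslash G}|F|^2$, and let $\sigma$ be the representation of $G$ by right translations on the completion. Then $\Eom$ is a dense subspace of $\Dom_\sigma$, invariant under $G$ and $\U$, on which
\[
\bigl(\D\sigma(x)F\bigr)(g)=\tfrac{\D}{\D t}\big|_{t=0}F(g\exp tx)\qquad\text{for }x\in\g.
\]
Evaluation at the identity is a nonzero functional $\varepsilon$ on $\Eom$, and $\varepsilon(\D\sigma(h)F)=\lambda(h)\varepsilon(F)$ for $h\in\h$. Hence
\[
\varepsilon\bigl(\D\sigma(u)F\bigr)=0\qquad\text{for all }u\in R(\h,\lambda),\ F\in\Eom,
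\]
which shows that $1\notin\ker\D\sigma+R(\h,\lambda)$.

The ideal $I$ is stable under $\ad_x$ for $x\in\g$, hence under $\Ad_g$ for $g$ in the connected group $G$. For $u\in I$ we thus have $\Ad_gu\in R(\h,\lambda)$, and therefore
\[
\bigl(\D\sigma(u)F\bigr)(g)=\varepsilon\bigl(\sigma(g)\,\D\sigma(u)F\bigr)=\varepsilon\bigl(\D\sigma(\Ad_gu)\,\sigma(g)F\bigr)=0 .
\]
So $\D\sigma(u)$ vanishes on $\Eom$, and $u\in\ker\D\sigma$.
\end{proof}

\begin{lemma}\label{lem:irred}
Let $\sigma$ be a unitary representation of $G$ and $a\in\U\setminus\ker\D\sigma$. Then $G$ has an irreducible unitary representation $\tau$ with $\ker\D\sigma\subseteq\ker\D\tau$ and $a\notin\ker\D\tau$.
\end{lemma}

\begin{proof}
We use G\aa rding's smoothing \cite{Garding}. Differentiating left translations gives an action $(u,\phi)\mapsto u\phi$ of $\U$ on $C_c^\infty(G)$. For any unitary representation $\tau$, put $\tau(\phi)=\int_G\phi(g)\tau(g)\,\D g$, using left Haar measure. The ranges of these operators span a dense subspace of $\Dom_\tau$, and $\D\tau(u)\tau(\phi)=\tau(u\phi)$. Consequently
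\begin{equation}\label{eq:garding}
u\in\ker\D\tau\quad\Longleftrightarrow\quad\tau(u\phi)=0\ \text{ for all }\phi\in C_c^\infty(G).
\end{equation}
In particular, $\sigma(a\phi_0)\neq0$ for some $\phi_0$. By \ref{F:Cstar}, this operator is nonzero in some irreducible representation $\rho$ of the $C^*$-algebra $\sigma(C^*(G))$, and $\rho\circ\sigma$ is the integrated form of an irreducible unitary representation $\tau$. Then $\tau(a\phi_0)\neq0$, while $\sigma(\phi)=0$ implies $\tau(\phi)=0$. Both claims now follow from \eqref{eq:garding}.
\end{proof}

\section{Stable commutative subalgebras}\label{sec:commutative}

In this section and the next, $I\subsetneq J$ are ideals of $\U$ such that $I$ is real and $J$ is $^*$-stable. We write $\A=\U/I$ for the formally real quotient, and we denote elements of $\g$ and their classes in $\A$ by the same letters. A real subspace $V$ of $\A$ is called \emph{stable} if $[\g,V]\subseteq V$. For example, $\A_\herm$ is stable because $\g$ consists of antihermitian elements.

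\begin{lemma}\label{lem:engel}
If $V\subsetneq W$ are stable subspaces of $\A$, then there is $w\in W\setminus V$ such that $V+\RR w$ is stable.
\end{lemma}

\begin{proof}
By nilpotency and the Leibniz rule, any given element of $\A$ is annihilated by all sufficiently long products of operators $\ad_x$ with $x\in\g$. Start with an element of $W\setminus V$, and apply such operators for as long as it is possible to stay outside $V$. This ends at some $w\in W\setminus V$ with $[\g,w]\subseteq V$.
\end{proof}

\begin{lemma}\label{lem:C}
There are a stable commutative real subalgebra $C$ of $\A$ with $C\subseteq\A_\herm$, and an element $s\in C\cap(J/I)$, such that:
\begin{enumerate}
\item\label{C:cent} The centralizer of $C$ in $\A$ is $C+\I C$.
\item\label{C:prime} $\p=\{c\in C\mid sc=0\}$ is a prime ideal of $C$ with $s\notin\p$, and the field of fractions of $C/\p$ is formally real.
\end{enumerate}
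\end{lemma}

\begin{proof}
The space $\A_\herm\cap(J/I)$ is stable and nonzero, so by Lemma~\ref{lem:engel} it contains a stable line $\RR z$. Then $\RR[z]$ is a stable commutative real subalgebra consisting of hermitian elements. By Zorn's lemma it lies in a maximal such subalgebra $C$.

Let $W\supseteq C$ be the space of hermitian elements that commute with $C$. It is stable by the Jacobi identity. If $W\neq C$, then Lemma~\ref{lem:engel} gives $w\in W\setminus C$ such that $C+\RR w$ is stable. But then $C[w]$ is stable, commutative and contained in $\A_\herm$, contrary to maximality. So $W=C$. The centralizer of $C$ is $^*$-stable and therefore equals $W+\I W$, which proves~\ref{C:cent}

The set $C\cap(J/I)$ contains $z\neq0$. By \ref{F:noeth} we can choose, among its nonzero elements, an element $s$ whose right annihilator $\{a\in\A\mid sa=0\}$ is maximal. We have $s\notin\p$ because $s^2=s^*s\neq0$. Suppose that $c,c'\in C$ satisfy $cc'\in\p$ and $c\notin\p$. Then $cs$ is a nonzero element of $C\cap(J/I)$ whose right annihilator contains that of $s$. The two annihilators thus coincide, and $csc'=0$ gives $c'\in\p$. So $\p$ is prime. Finally, if $c_j\in C$ and $\sum_jc_j^2\in\p$, then $\sum_j(sc_j)^*(sc_j)=0$, so all $c_j$ lie in $\p$. This proves~\ref{C:prime}
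\end{proof}

\section{A character pair over a formally real field}\label{sec:character}

Fix $C$, $s$ and $\p$ as in Lemma~\ref{lem:C}. Let $K$ be the field of fractions of $C/\p$, and write $\hat c\in K$ for the class of $c\in C$. With $C$ acting on $\A$ by left multiplication, put
\[
M=K\otimes_C\A\qquad\text{and}\qquad v=1\otimes1\in M.
\]
Since $s\p=0$ and $s\notin\p$, the field $K$ is the localization $C_\p$, and $M$ is the localization of the $C$-module $\A$ at $\p$. No element of $C\setminus\p$ annihilates $1\in\A$, so $v\neq0$. Right multiplication makes $M$ a right $\U_K$-module, and in particular a vector space over $K(\I)$. We will compute the annihilator of $v$.

For $c\in C$, let $\omega_c\colon\g_K\to K$ be the $K$-linear form with $\omega_c(x)=\widehat{[x,c]}$ for $x\in\g$, and define
\[
\h=\bigcap_{c\in C}\ker\omega_c\subseteq\g_K .
\]
Because $C$ is stable and commutative, the following holds for $b_j,c\in C$ and $y_j\in\g$:
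\begin{equation}\label{eq:bracket}
\Bigl[\sum_jb_jy_j,\,c\Bigr]=\sum_jb_j[y_j,c]\quad\text{lies in $C$ and has the class}\quad\omega_c\Bigl(\sum_j\hat b_jy_j\Bigr).
\end{equation}

\begin{lemma}\label{lem:pair}
There is a map $\lambda\colon\h\to K(\I)$ with $vh=\lambda(h)v$ for all $h\in\h$, and $(\h,\lambda)$ is a character pair over $K$.
\end{lemma}

\begin{proof}
Let $h\in\h$. We show that $vh=\lambda(h)v$ for some $\lambda(h)\in K(\I)$, that $[h,\h]\subseteq\h$, and that \eqref{eq:trace} holds. For this we may multiply $h$ by any nonzero element of $K$. So assume that $h=\sum_j\hat b_je_j$, where $b_j\in C$ and $e_1,\dots,e_n$ is a basis of $\g$, and put $a=\sum_jb_je_j\in\A$. By \eqref{eq:bracket} we have $[a,C]\subseteq\p$, so $sa$ commutes with $C$. After replacing $h$ by $\hat sh$ and each $b_j$ by $sb_j$, Lemma~\ref{lem:C} gives $a=b+\I b'$ with $b,b'\in C$. Thus
\[
vh=1\otimes a=\lambda(h)v\qquad\text{with }\lambda(h)=\hat b+\I\hat b' .
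\]
Define an endomorphism of $\g_K$ by $Tx=\sum_j\omega_{b_j}(x)e_j$. It vanishes on $\h$. From $2b=a+a^*=-\sum_j[e_j,b_j]$ we obtain
\[
2\RE\lambda(h)=-\tr T .
\]
For $x\in\g$, the element $[x,a]=\sum_j[x,b_j]e_j+\sum_jb_j[x,e_j]$ lies in $C+\I C$, so it commutes with $C$. By \eqref{eq:bracket}, this implies $Tx+[x,h]\in\h$. By linearity,
\[
Tx\equiv[h,x]\pmod{\h}\qquad\text{for all }x\in\g_K .
\]
As $T$ vanishes on $\h$, it follows that $[h,\h]\subseteq\h$ and that $\tr T$ is the trace of $\ad_h$ on $\g_K/\h$. This gives \eqref{eq:trace}.

Finally, $\lambda$ is well defined and $K$-linear because $v\neq0$. It vanishes on $[\h,\h]$ because $vhh'=\lambda(h)\lambda(h')v=vh'h$ for $h,h'\in\h$.
\end{proof}

\begin{lemma}\label{lem:ann}
The annihilator of $v$ in $\U_K$ is $R(\h,\lambda)$.
\end{lemma}

\begin{proof}
Choose $c_1,\dots,c_r\in C$ such that $\omega_{c_1},\dots,\omega_{c_r}$ is a basis of the span of all the forms $\omega_c$. Choose $x_1,\dots,x_r\in\g_K$ with $\omega_{c_k}(x_j)=\delta_{jk}$; they form a basis of a complement of $\h$. Apply the Poincar\'e--Birkhoff--Witt theorem to a basis of $\h$ followed by $x_1,\dots,x_r$. It shows that the monomials $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ span $\U_K$ over $K(\I)$ modulo $R(\h,\lambda)$. Since $R(\h,\lambda)$ annihilates $v$, it suffices to prove that the vectors $vx^\alpha$ are linearly independent over $K(\I)$.

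Define commuting $K(\I)$-linear operators $D_1,\dots,D_r$ on $M$ by $D_k(t\otimes a)=t\otimes[a,c_k]$. The derivation $[\,\cdot\,,c_k]$ of $\A$ maps $\g$ into $C$ and annihilates $C$. So for $y_1,\dots,y_m\in\g$ the Leibniz rule gives
\[
D_{k_1}\cdots D_{k_\ell}(vy_1\cdots y_m)=
\begin{cases}
0&\text{if }\ell>m,\\[2pt]
\displaystyle\sum_{\theta\in S_m}\prod_{j=1}^m\omega_{c_{k_j}}(y_{\theta(j)})\,v&\text{if }\ell=m.
\end{cases}
\]
By multilinearity, this also holds for $y_1,\dots,y_m\in\g_K$. In multiindex notation, we obtain
\[
D^\beta(vx^\alpha)=\alpha!\,\delta_{\alpha\beta}\,v\qquad\text{whenever }|\alpha|\le|\beta|.
\]
Suppose that there were a nontrivial relation $\sum_\alpha t_\alpha vx^\alpha=0$. Choose $\beta$ with $t_\beta\neq0$ and $|\beta|$ maximal. Applying $D^\beta$ gives $\beta!\,t_\beta v=0$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

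It remains to pass from $K$ to $\RR$. This is possible because only finitely many equations have to be preserved.

\begin{proposition}\label{prop:real}
Let $I\subsetneq J$ be ideals of $\U$ such that $I$ is real and $J$ is $^*$-stable. Then there is a character pair $(\h',\lambda')$ over $\RR$ with $I\subseteq R(\h',\lambda')$ and $1\in J+R(\h',\lambda')$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:character}. By \ref{F:noeth}, $I$ is generated as a right ideal by finitely many elements $u_1,\dots,u_m$. Let $\tilde s\in J$ represent $s$, and put $u_0=1-\hat s^{-1}\tilde s\in\U_K$. All of $u_0,\dots,u_m$ annihilate $v$. Choose a basis $y_1,\dots,y_n$ of $\g_K$ such that $y_1,\dots,y_d$ is a basis of $\h$, and put $\lambda_j=\lambda(y_j)$ for $j\le d$. By Lemma~\ref{lem:ann}, there are $w_{jk}\in\U_K$ with
\begin{equation}\label{eq:cert}
u_k=\sum_{j\le d}(y_j-\lambda_j)\,w_{jk}\qquad\text{for }k=0,\dots,m.
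\end{equation}
Write $[y_j,y_k]=\sum_\ell\gamma_{jk}^\ell y_\ell$. That $(\h,\lambda)$ is a character pair means that, for all $j,k\le d$,
\begin{equation}\label{eq:structure}
\gamma_{jk}^\ell=0\ \text{ for }\ell>d,\qquad\sum_{\ell\le d}\gamma_{jk}^\ell\lambda_\ell=0,\qquad2\RE\lambda_j=-\sum_{\ell>d}\gamma_{j\ell}^\ell .
\end{equation}

Choose a finitely generated $\RR$-subalgebra $B$ of $K$ so large that $\hat s^{-1}\in B$, that $\lambda_j\in B\otimes_\RR\CC$ and $w_{jk}\in B\otimes_\RR\U$ for all $j,k$, and that $y_1,\dots,y_n$ is a basis of the $B$-module $B\otimes_\RR\g$. For the last condition it suffices to include the entries of a change-of-basis matrix and of its inverse. Then all $\gamma_{jk}^\ell$ lie in $B$.

By \ref{F:AL} there is a morphism $\varphi\colon B\to\RR$. It extends to a ring morphism $\varphi\colon B\otimes_\RR\U\to\U$ that fixes $\U$. The elements $\varphi(y_j)$ form a basis of $\g$ with structure constants $\varphi(\gamma_{jk}^\ell)$. Let $\h'$ be the span of the first $d$ of them, and put $\lambda'(\varphi(y_j))=\varphi(\lambda_j)$. Applying $\varphi$ to \eqref{eq:structure} shows that $(\h',\lambda')$ is a character pair over $\RR$. Applying it to \eqref{eq:cert} shows that $R(\h',\lambda')$ contains $u_1,\dots,u_m$ and $1-\varphi(\hat s^{-1})\tilde s$.
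\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in the introduction that \textit{ii.)} implies \textit{i.)}. For the converse we may assume that $\A=\U$: the preimage in $\U$ of a real ideal is real, and $^*$-representations that annihilate this preimage descend to $\A$.

So let $I$ be a real ideal of $\U$. Let $J$ be the intersection of those ideals $\ker\D\tau$, with $\tau$ an irreducible unitary representation of $G$, that contain $I$. Then $J$ is a $^*$-stable ideal containing $I$. Suppose that $J\neq I$, and let $(\h',\lambda')$ be as in Proposition~\ref{prop:real}. Lemma~\ref{lem:induced} gives a unitary representation $\sigma$ with $I\subseteq\ker\D\sigma$ and $1\notin\ker\D\sigma+R(\h',\lambda')$. Since $1\in J+R(\h',\lambda')$, there is some $a\in J\setminus\ker\D\sigma$. By Lemma~\ref{lem:irred}, there is an irreducible $\tau$ with $I\subseteq\ker\D\tau$ and $a\notin\ker\D\tau$. This contradicts $a\in J$. Hence $I=J$.
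\end{proof}

\begin{proof}[Proof of the Corollary]
A $^*$-algebra with a faithful $^*$-representation is formally real. Conversely, let $\A=\U/I$ be formally real, so that $I=\bigcap_j\ker\D\tau_j$ by Theorem~\ref{thm:main}. For $\tau=\bigoplus_j\tau_j$, the algebraic direct sum of the spaces $\Dom_{\tau_j}$ is dense in $\Dom_\tau$. The observation at the start of Section~\ref{sec:unitary} then gives $\ker\D\tau=I$.
\end{proof}

\begin{remark}
As in \cite[Sec.~7]{SS}, the theorem passes to the real enveloping algebra $\U_\RR\subseteq\U$, on which the involution is the antipode. Let $I_0$ be a real ideal of $\U_\RR$. For $a,b\in\U_\RR$, the component of $(a+\I b)^*(a+\I b)$ in $\U_\RR$ is $a^*a+b^*b$. Hence $I_0+\I I_0$ is a real ideal of $\U$. Applying Theorem~\ref{thm:main} to it and intersecting with $\U_\RR$ exhibits $I_0$ as an intersection of kernels of irreducible integrable $^*$-representations.
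\end{remark}

\section{Completely solvable Lie algebras}\label{sec:solvable}

A finite-dimensional real Lie algebra is \emph{completely solvable} if it has a complete flag of ideals. Examples are the nilpotent Lie algebras and all Lie algebras of real upper triangular matrices.

\begin{theorem}
Theorem~\ref{thm:main} and the Corollary remain true with ``completely solvable'' in place of ``nilpotent''.
\end{theorem}

\begin{proof}
Nilpotency was used only in the proofs of Lemmas~\ref{lem:engel} and~\ref{lem:induced}. We prove these two lemmas for completely solvable $\g$.

\emph{Lemma~\ref{lem:engel}.} Each tensor power of $\g$ has a complete flag of $\g$-submodules, and the real $\g$-module $\A$ is a quotient of a direct sum of such tensor powers. So a given element of $W\setminus V$ lies in the last term of a chain $0=E_0\subset\dots\subset E_N$ of stable subspaces with $\dim_\RR E_k=k$. Let $k$ be minimal with $E_k\cap W\not\subseteq V$, and choose $w\in(E_k\cap W)\setminus V$. Then $E_k\cap W=(E_{k-1}\cap W)+\RR w$, so $V+\RR w=V+(E_k\cap W)$ is stable.

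\emph{Lemma~\ref{lem:induced}.} Connected Lie subgroups of a simply connected solvable Lie group are closed and simply connected \cite[Thm.~3.18.12]{Var}. So $\lambda$ is still the differential of a character $\chi\colon H\to\CC\setminus\{0\}$, and we define $\Eom$ as before. Condition \eqref{eq:trace} now says that
\begin{equation}\label{eq:density}
|\chi(\eta)|^2=\det\bigl(\Ad_\eta\text{ on }\g/\h\bigr)^{-1}\qquad\text{for }\eta\in H.
\end{equation}
Each $g\in G$ identifies $\g/\h$ with the tangent space of $H\backslash G$ at $Hg$, by $x\mapsto\frac{\D}{\D t}\big|_{t=0}H\exp(tx)g$. Replacing $g$ by $\eta g$ precomposes this identification with $\Ad_\eta^{-1}$. Fix a basis of $\g/\h$. For $F\in\Eom$, assign the value $|F(g)|^2$ to the image of this basis under the identification given by $g$. By \eqref{eq:density}, this defines a compactly supported density on $H\backslash G$. Let $\|F\|^2$ be its integral. Right translations are compatible with the identifications, so they preserve this norm and define a unitary representation $\sigma$ on the completion of $\Eom$. The rest of the proof of Lemma~\ref{lem:induced} applies unchanged.
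\end{proof}

\begin{thebibliography}{99}

\bibitem{Blattner} R.~J. Blattner, \emph{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. \textbf{144} (1969), 457--474.

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Cimpric} J.~Cimpri\v c, \emph{Real algebraic geometry for matrices over commutative rings}, J. Algebra \textbf{359} (2012), 89--103.

\bibitem{CG} L.~Corwin, F.~P. Greenleaf, \emph{Representations of Nilpotent Lie Groups and Their Applications, Part~I}, Cambridge University Press, 1990.

\bibitem{DixC} J.~Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.

\bibitem{DixU} J.~Dixmier, \emph{Enveloping Algebras}, American Mathematical Society, 1996.

\bibitem{Dubois} D.~W. Dubois, \emph{A Nullstellensatz for ordered fields}, Ark. Mat. \textbf{8} (1969), 111--114.

\bibitem{Garding} L.~G\aa rding, \emph{Note on continuous representations of Lie groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 331--332.

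\bibitem{Kirillov} A.~A. Kirillov, \emph{Unitary representations of nilpotent Lie groups}, Russian Math. Surveys \textbf{17} (1962), no.~4, 53--104.

\bibitem{Nghiem} Nghi\^em Xu\^an Hai, \emph{Sur certains sous-corps commutatifs du corps enveloppant d'une alg\`ebre de Lie r\'esoluble}, Bull. Sci. Math. \textbf{96} (1972), 111ff.

\bibitem{Risler} J.-J. Risler, \emph{Une caract\'erisation des id\'eaux des vari\'et\'es alg\'ebriques r\'eelles}, C. R. Acad. Sci. Paris S\'er.~A \textbf{271} (1970), 1171--1173.

\bibitem{SS2} P.~Schmitt, M.~Sch\"otz, \emph{Real Nullstellensatz for $2$-step nilpotent Lie algebras}, arXiv:2403.06773.

\bibitem{SS} P.~Schmitt, M.~Sch\"otz, \emph{Real Nullstellensatz for nilpotent Lie algebras}, arXiv:2610.28113.

\bibitem{Schm} K.~Schm\"udgen, \emph{Unbounded Operator Algebras and Representation Theory}, Birkh\"auser, 1990.

\bibitem{Var} V.~S. Varadarajan, \emph{Lie Groups, Lie Algebras, and Their Representations}, Springer, 1984.

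\end{thebibliography}

\end{document}
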